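\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\DeclareMathOperator{\sech}{sech}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}

\begin{document}
\title[Gessel's Kummer congruences]{A Short Proof of Gessel's Kummer Congruences for the Prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Gessel's sharp Kummer congruences for the numbers $nE_{n-1}$ and for the
Bernoulli numbers by evaluating one product of linear factors.
\end{abstract}

\maketitle

\section{Introduction}
The Euler numbers $E_n$ have the exponential generating function $\sech z$. If we put
$F_n=nE_{n-1}$, then $F_1,F_3,F_5,F_7,F_9,\ldots$ is the sequence
$1,-3,25,-427,12465,\ldots$, and the leading entries of its difference table are
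\begin{equation}\label{e:table}
1,\quad -2^2,\quad 2^5,\quad -2^9,\quad 7\cdot2^{11},\quad\ldots.
\end{equation}
In his paper on the classical umbral calculus, Gessel \cite[Theorem 9.2]{gessel} found the
exact power of 2 in every entry of this table. The exponent for an $n$th difference,
$n>1$, is $3n$ if $n$ is odd and $3n-1$ if $n$ is even. That paper is a collection of
applications and does not designate a main theorem. We take this one as its main theorem,
since it is sharp and both Frobenius's congruence for Euler numbers and the divisibility of
the median Genocchi numbers are deduced from it there. We also prove its companion for Bernoulli numbers
\cite[Theorem 8.4]{gessel}. The other topics of \cite{gessel} are not considered.

Gessel's proof expresses $F_n$ through the Bernoulli umbra and two further umbrae. It
disposes of the contributions of these two, and then distinguishes cases using the
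2-adic part of the von Staudt--Clausen theorem. The proof given here uses no Bernoulli
numbers and no auxiliary umbrae, and it quotes no earlier result. Substituting one product
into the defining recurrence for $F_n$ shows that the normalized differences have
period 2 modulo 4. The theorem is then read off from the five numbers in \eqref{e:table}.

Section \ref{s:umbra} fixes the notation and evaluates the product, and section
\ref{s:euler} proves the theorem and compares the proof with earlier work. The last two
sections are not needed for the main result. In section \ref{s:bernoulli} the same product
gives the congruence for Bernoulli numbers, and in section \ref{s:median} we recover
the refinements of Barsky and Gessel.

\section{The umbra $F$}\label{s:umbra}
We use umbral notation as in \cite{gessel}. A polynomial in $F$ stands for the number
obtained by expanding it and replacing each $F^m$, $m\ge0$, by $F_m$. Thus
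$e^{Fz}=z\sech z$, and the $n$th differences above are
\[
F^j(F^2-1)^n=\sum_{i=0}^n(-1)^{n-i}\binom ni F_{2i+j},\qquad j\text{ odd}.
\]
We write $\rho_2(a)$ for the exponent of 2 in the rational number $a$. A congruence
$a\equiv b\pmod{2^r}$ between rational numbers means that $\rho_2(a-b)\ge r$.

Comparing coefficients in $(e^z+e^{-z})e^{Fz}=2z$ gives
\begin{equation}\label{e:rec}
p(F+1)+p(F-1)=2p'(0)
\end{equation}
for $p(x)=x^m$, and hence for every polynomial $p$. Let
\[P_k(x)=(x^2-1^2)(x^2-3^2)\cdots\bigl(x^2-(2k-1)^2\bigr),\qquad P_0(x)=1.\]

\begin{lemma}\label{L:product}
For every $k\ge0$ we have $FP_k(F)=(-4)^k\,k!^2$.
\end{lemma}

\begin{proof}
In \eqref{e:rec} take $p(x)=\prod_{i=-k}^k(x+2i)$, for which
\begin{equation}\label{e:shift}
p(x\pm1)=\bigl(x\pm(2k+1)\bigr)P_k(x)\quad\text{and}\quad p'(0)=(-4)^k\,k!^2.
\end{equation}
The two shifts add up to $2xP_k(x)$.
\end{proof}

\section{Kummer congruences for Euler numbers}\label{s:euler}
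Since $(2i+1)^2=8\binom{i+1}2+1$, the substitution $x^2=1+8t$ turns $P_k(x)$ into
$8^kN_k(t)$, where
\[N_k(t)=t(t-1)(t-3)(t-6)\cdots\Bigl(t-\binom k2\Bigr)\]
is the monic polynomial whose zeros are the first $k$ triangular numbers, and $N_0=1$.
Define a linear functional $M$ on $\Q[t]$, and its moments $m_n$, by
\[M(f)=2F\,f\Bigl(\frac{F^2-1}8\Bigr),\qquad m_n=M(t^n).\]
Then
\begin{equation}\label{e:scale}
F^{2r+1}(F^2-1)^n=2^{3n-1}M\bigl((1+8t)^rt^n\bigr).
\end{equation}

\begin{theorem}[{\cite[Theorem 9.2]{gessel}}]\label{T:main}
For every odd $j\ge1$ and every $n\ge0$,
\[\rho_2\biggl(\sum_{i=0}^n(-1)^{n-i}\binom ni F_{2i+j}\biggr)=\mu_n,\]
where $\mu_0=0$, $\mu_1=2$, and for $n>1$, $\mu_n=3n$ if $n$ is odd and $\mu_n=3n-1$ if
$n$ is even.
\end{theorem}

\begin{proof}
By Lemma \ref{L:product}, $M(N_k)=(-1)^k2^{1-k}k!^2$. Since
$\rho_2(k!)\ge\lfloor k/2\rfloor+\lfloor k/4\rfloor$,
\begin{equation}\label{e:div}
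M(N_k)\text{ is an integer divisible by }4^{\lfloor k/4\rfloor}.
\end{equation}
The $N_k$ are a $\Z$-basis of $\Z[t]$, and those with $k\ge4$ are a $\Z$-basis of
$N_4\Z[t]$. So $M$ takes integer values on $\Z[t]$, and its values on the ideal
$I=(4,N_4)$ of $\Z[t]$ are multiples of 4. This ideal contains $8t$. It also contains
$t^5-t^3$, because
\[(t+2)N_4=t(t-1)(t-3)(t-6)(t+2)\equiv t^3(t^2-1)\pmod4.\]
Therefore
\begin{equation}\label{e:period}
M\bigl((1+8t)^rt^n\bigr)\equiv m_n\quad(n\ge0),\qquad
m_{n+2}\equiv m_n\quad(n\ge3)\pmod4.
\end{equation}
By \eqref{e:table} and \eqref{e:scale}, $m_0,\ldots,m_4$ are $2,-1,1,-2,7$. Hence
$M\bigl((1+8t)^rt^n\bigr)$ is twice an odd number for $n=0,3,5,7,\ldots$ and is odd for
all other $n$. In view of \eqref{e:scale}, this is the theorem.
\end{proof}

For $j=1$ the theorem is a statement about the median Genocchi numbers, by an identity of
Dumont and Zeng \cite{dz} recalled in section \ref{s:median}. That case goes back to
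Barsky's work with Dumont \cite{barsky}, which is the closest precedent for our proof. They
expand the ordinary generating function of these numbers in a series with factorial
numerators and denominators $\prod_i\bigl(1+i(i+1)z\bigr)$, and obtain congruences from
the expansion. The idea of discarding the later terms modulo a power of a prime is theirs.
Newton and Zeng \cite{nz} use it, with triangular numbers in the denominators, for a related
family at the prime 3.

Nor is the value in Lemma \ref{L:product} new. Through the identity of Dumont and Zeng, it
is equivalent to the expansion of the median Genocchi numbers in Legendre--Stirling numbers
that Claesson, Kitaev, Ragnarsson, and Tenner \cite{ckrt} obtained from a Gandhi-type
recursion. Cigler \cite{cigler} studies these families by means of linear functionals, and
\eqref{e:shift} is a standard property of central factorials. There are also approaches to the case $j=1$
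through a continued fraction (Chen \cite{chen}; see Flajolet \cite{flajolet} for the
general method), through a $q$-analogue (Han and Zeng \cite{hz}), and, for the
divisibility, through permutations (Kreweras \cite{kreweras}).

Each of these approaches must first establish an expansion or a combinatorial model for the
median Genocchi numbers, and to reach Theorem \ref{T:main} one must then pass from those
numbers to $F_n$. The simplification here is that the single substitution \eqref{e:shift}
replaces both steps. The two elements $8t$ and $t^5-t^3$ of $I$ then account for
all $j$ and all $n$.

\section{Bernoulli numbers}\label{s:bernoulli}
Subtracting the two shifts in \eqref{e:shift}, instead of adding them, leads to the
Bernoulli numbers. Define umbrae $B$ and $K$ by $e^{Bz}=z/(e^z-1)$ and
$e^{Kz}=z/\sinh z$. From
\[\frac z{\sinh z}=\frac{2z}{e^z-1}-\frac{2z}{e^{2z}-1}\]
we have
\begin{equation}\label{e:KB}
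K_{2m}=(2-4^m)B_{2m}.
\end{equation}

\begin{lemma}\label{L:K}
For all $j,n\ge0$ we have $\rho_2\bigl(K^{2j}(K^2-1)^n\bigr)=\mu_n$.
\end{lemma}

\begin{proof}
The analogue of \eqref{e:rec} is $p(K+1)-p(K-1)=2p'(0)$, so \eqref{e:shift} gives
$P_k(K)=(-4)^kk!^2/(2k+1)$. Put $L(f)=2f\bigl((K^2-1)/8\bigr)$. Then
$L(N_k)=M(N_k)/(2k+1)$, and
\[L(N_k)+M(N_k)=\frac{2(k+1)M(N_k)}{2k+1}\equiv0\pmod4,\]
since $M(N_k)$ is even for even $k$, by \eqref{e:div} and $M(N_0)=M(N_2)=2$. Thus
$L(f)\equiv-M(f)\pmod4$ for all $f\in\Z[t]$. For $f=(1+8t)^jt^n$ we have seen that
$M(f)\not\equiv0\pmod4$, so $\rho_2(L(f))=\rho_2(M(f))$. Finally,
$K^{2j}(K^2-1)^n=2^{3n-1}L(f)$.
\end{proof}

\begin{theorem}\label{T:bernoulli}
Let $\alpha_0=-1$ and $\alpha_j=2j-2$ for $j\ge1$. For all $j,n\ge0$,
\[\rho_2\biggl(\sum_{i=0}^n(-1)^{n-i}\binom ni B_{2i+2j}\biggr)\ge\min(\alpha_j,\mu_n-1),\]
with equality if and only if $\alpha_j\ne\mu_n-1$.
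\end{theorem}

\begin{proof}
The case $n=0$ of Lemma \ref{L:K} and \eqref{e:KB} show that $\rho_2(B_{2m})=-1$ for
$m\ge1$. Hence $\rho_2(2^{2m-1}B_{2m})=\alpha_m$ for all $m\ge0$. By \eqref{e:KB} the sum
in the theorem equals
\[\tfrac12K^{2j}(K^2-1)^n+\sum_{i=0}^n(-1)^{n-i}\binom ni2^{2i+2j-1}B_{2i+2j}.\]
The exponent of 2 in the first part is $\mu_n-1$. In the second part it is $\alpha_j$,
coming from $i=0$, because $\alpha_m$ is strictly increasing. A sum of two numbers has the
smaller of their exponents of 2 when these differ, and a larger exponent when they agree.
\end{proof}

For $n\ge2$ we have $\mu_n-1=2\lfloor(3n-1)/2\rfloor$, and this equals $\alpha_j$ exactly
when $j=\lfloor(3n+1)/2\rfloor$. For $n<2$ the only coincidence is at $j=n=0$, where the sum
is~1. So Theorem \ref{T:bernoulli} contains \cite[Theorem 8.4]{gessel}, including the
cases $n<2$ and $j=0$ whose proofs are omitted there. (The criterion for sharpness stated
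there should be read for $n\ge2$; for example, $B_6-B_4=2/35$.)

We remark that a reader willing to quote the von Staudt--Clausen theorem can also shorten
Gessel's own proof of Theorem \ref{T:main}. Since $e^{(4B+1)z}=z/\sinh z-z\sech z$, we have
$F_m=-(4B+1)^m$ for odd $m$. For odd $j$ it follows that
\[-8^{-n}F^j(F^2-1)^n=(4B+1)^j(2B+1)^nB^n\equiv B_n+2nB_{n+1}\pmod2,\]
and the cases are then distinguished as in \cite{gessel}.

\section{Median Genocchi numbers}\label{s:median}
Let $g$ be the Genocchi umbra, $e^{gz}=2z/(e^z+1)=2e^{(F-1)z/2}$. The signed median
Genocchi numbers are $H_{2n+1}=g^{n+1}(g+1)^n$. As in \cite[Lemma 9.1]{gessel}, the
vanishing of $F_m$ for even $m$ gives the identity of Dumont and Zeng,
\[H_{2n+1}=4^{-n}(F-1)(F^2-1)^n=4^{-n}F(F^2-1)^n=2^{n-1}m_n.\]
So \eqref{e:period}, with $m_3=-2$ and $m_4=7$, already contains Barsky's theorem: for
$n\ge3$, the residue of $H_{2n+1}/2^{n-1}$ modulo 4 is 2 for odd $n$ and 3 for even $n$.
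For higher powers of 2 we take powers of the ideal $I$.

\begin{theorem}\label{T:higher}
For $s\ge0$, the values of $M$ on $I^s$ are multiples of $4^s$. In particular, for $n\ge3s$,
\[\sum_{i=0}^s(-1)^{s-i}\binom si m_{n+2i}\equiv0\pmod{4^s}.\]
\end{theorem}

\begin{proof}
For $a\ge0$, the zeros of $N_{4a+4}/N_{4a}$ exceed $\binom{4a+1}2$ by $0$, $4a+1$, $8a+3$,
and $12a+6$. They therefore represent all residues modulo 4, and so
$I=(4,N_{4a+4}/N_{4a})$ for every $a$. By induction on $s$,
\[I^s\subseteq\sum_{a=0}^s4^{s-a}N_{4a}\Z[t].\]
The values of $M$ on $N_{4a}\Z[t]$ are multiples of $4^a$ by \eqref{e:div}, which proves
the first assertion. For the second, apply it to $t^{n-3s}(t^5-t^3)^s$.
\end{proof}

With $s=2$ we find that from $n=6$ on, $m_n$ is linear in $n$ modulo 16 for each parity.
The values $m_5,\ldots,m_9$ are $-38$, $295$, $-3098$, $42271$, $-726734$ (see
\cite{oeis}). Together with $m_3=-2$, they give $m_n\equiv4n-1\pmod{16}$ for even $n\ge6$ and
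$m_n\equiv4-2n\pmod{16}$ for odd $n\ge3$. Since
$M\bigl((1+8t)^rt^n\bigr)\equiv m_n+8rm_{n+1}\pmod{16}$, we obtain the refinements
in \cite[section 9]{gessel}: for odd $j$,
\begin{align*}
2^{1-3n}F^j(F^2-1)^n&\equiv4n-1\pmod{16}&&\text{if $n\ge6$ is even,}\\
2^{-3n}F^j(F^2-1)^n&\equiv4-2j-n\pmod8&&\text{if $n\ge3$ is odd.}
\end{align*}

\end{document}
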